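\documentclass[11pt]{iopart}

\usepackage{iopams}
\usepackage{hyperref}

\def\bra#1{\mathinner{\langle{#1}|}}
\def\ket#1{\mathinner{|{#1}\rangle}}
\def\bb#1{\mathbf{#1}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\half}{{\textstyle\frac{1}{2}}}

\eqnobysec

\begin{document}

\title[Exterior $R$-matrix as a complex power]
{Exterior $R$-matrix as a complex power: a short proof of the $RLL$ relation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The commutativity of the Cholesky factors of the steady state of the boundary-driven $XXX$ chain is explained by a theorem of Prosen, Ilievski and Popkov, which states that the exponential of an explicit infinite matrix intertwines two Lax operators. We give a short proof of this theorem for its full range of parameters. In a polynomial realization of the auxiliary spaces, the generator is the logarithm of a quotient of two first-order differential operators, so the $R$-matrix is a complex power of that quotient. The $RLL$ relation then follows from two applications of the chain rule and the $\mathfrak{sl}(2)$ relations. The Jordan structure of the $R$-matrix and the simplicity of its poles can be read off from the same formula.
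\end{abstract}

\maketitle

\section{Introduction}

Commuting families of transfer matrices usually come from an $R$-matrix which exchanges the parameters in a product of two Lax operators. This mechanism also operates far from equilibrium. The steady state of the spin-$1/2$ Heisenberg chain with a Lindblad source at one end and a sink at the other has an exact matrix product form \cite{P11}, built on an infinite-dimensional representation of $\mathfrak{sl}(2)$ \cite{KPS13}. Prosen, Ilievski and Popkov \cite{PIP} found that its Cholesky factors at different dissipation strengths commute, and called this property {\em exterior integrability} (see \cite{P15} for a review). Their main theorem gives the underlying $R$-matrix as $\exp(y\bb{H}(x))$, with an explicit generator $\bb{H}(x)$.

The proof in \cite{PIP}, which is also presented in \cite{I14}, expands the $RLL$ relation in $y$ and reduces it to three identities for nested commutators with $\bb{H}(x)$. The first is checked entry by entry, by matching residues and remainders. The other two need an induction over the particle number, together with null vectors of $\bb{H}(x)$ and $\bb{H}(x)^2$ obtained by hypergeometric summation. A different description comes from the general $\mathfrak{sl}(2)$-invariant $R$-operator, known in spectral \cite{KRS81}, integral \cite{DKK01} and factorized \cite{D07} forms. These constructions produce an intertwiner, but to recover the theorem from them one must still show that it is an exponential in $y$ and identify its generator.

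In this paper we prove the theorem directly, by showing that
\begin{equation}
\exp(yH(x))=\Bigl[(w\partial_2-2x)(w\partial_1-2x)^{-1}\Bigr]^{y},\qquad w=z_1+z_2,
\label{power}
\end{equation}
when the two auxiliary spaces are realized by polynomials in $z_1,z_2$. Commutators with a power are given by the chain rule, so all orders in $y$ are treated at once. Two such commutators, each one line long, suffice. The proof uses no result of the papers cited above, and its only combinatorial input is the binomial theorem.

Several ingredients do have predecessors. The polynomial realization is standard, and the use of $\mathfrak{sl}(2)$ covariance to pass between entries of the $RLL$ relation is found in \cite{DKK01}. Functions of the operators $w\partial_j$ are the building blocks of Derkachov's factorization \cite{D07}. The Jordan form of the generator, stated without derivation in Appendix A of \cite{PIP}, contains the coefficients of a logarithmic series and is the closest precursor of (\ref{power}). Our contribution is to derive (\ref{power}) in operator form and to base the whole proof on it.

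Section 2 fixes the setting and the polynomial realization. Section 3 contains the theorem and its proof. Section 4 lists some consequences of (\ref{power}), and Section 5 relates it to the factorized $R$-operator.

\section{Exterior integrability in the polynomial realization}

Let the auxiliary space ${\cal H}_{\rm a}$ have the basis $\ket{k}$, $k\in\ZZ_+=\{0,1,2,\ldots\}$. The Lax operator of \cite{PIP} is
\begin{equation}
\bb{L}(\lambda)=\pmatrix{\bb{A}_0(\lambda) & \bb{A}_+(\lambda) \cr
\bb{A}_-(\lambda) & \bb{A}_0(\lambda)},
\label{Lax}
\end{equation}
with rows and columns labelled by $0,1$, where
\begin{eqnarray}
\bb{A}_0(\lambda)&=&\sum_{k\ge0}(\lambda-k)\ket{k}\bra{k},\nonumber\\
\bb{A}_+(\lambda)&=&\sum_{k\ge0}(k-2\lambda)\ket{k}\bra{k+1},\label{A}\\
\bb{A}_-(\lambda)&=&\sum_{k\ge0}(k+1)\ket{k+1}\bra{k}.\nonumber
\end{eqnarray}
The $RLL$ relation asks for an operator $\bb{R}(\lambda,\mu)$ on ${\cal H}_{\rm a}\otimes{\cal H}_{\rm a}$ such that
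\begin{equation}
\bb{R}(\lambda,\mu)\left(\bb{L}(\lambda)\otimes_{\rm a}\bb{L}(\mu)\right)
=\left(\bb{L}(\mu)\otimes_{\rm a}\bb{L}(\lambda)\right)\bb{R}(\lambda,\mu).
\label{RLL}
\end{equation}
Here $\otimes_{\rm a}$ is the product of $2\times2$ matrices in which entries are multiplied by the tensor product. Throughout we put
\begin{equation}
\lambda=x+\half y,\qquad \mu=x-\half y .
\end{equation}

\subsection{Auxiliary states as polynomials}

All auxiliary operators below have finitely many non-zero entries in each row and column. We identify the {\em bra} vector $\bra{k,l}$ with the monomial $z_1^kz_2^l$. The right action of an operator $\bb{X}$ on bra vectors then defines an operator $X$ on $\CC[z_1,z_2]$, written in ordinary type. This correspondence is injective and reverses the order of products. The sector with $\alpha$ particles becomes the space ${\cal P}_\alpha$ of homogeneous polynomials of degree $\alpha$.

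Write $\partial_j=\partial/\partial z_j$ and $(\lambda_1,\lambda_2)=(\lambda,\mu)$. The operators (\ref{A}) in the $j$-th auxiliary space become
\begin{equation}
a^0_j=\lambda_j-z_j\partial_j,\qquad a^+_j=z_j^2\partial_j-2\lambda_jz_j,\qquad a^-_j=\partial_j .
\end{equation}
Operators with different $j$ commute, and evaluation on $z_j^k$ gives
\begin{equation}
\fl [a^+_j,a^-_j]=2a^0_j,\qquad [a^+_j,a^0_j]=a^+_j,\qquad
a^+_ja^-_j=a^0_j(a^0_j+1)-\lambda_j(\lambda_j+1).
\label{sl2}
\end{equation}
The product $\bb{L}(\lambda)\otimes_{\rm a}\bb{L}(\mu)$ becomes
\begin{equation}
\pmatrix{\Lambda^{00}&\Lambda^{01}\cr \Lambda^{10}&\Lambda^{11}}
=\pmatrix{a^0_1a^0_2+a^+_1a^-_2 & a^0_1a^+_2+a^+_1a^0_2\cr
a^-_1a^0_2+a^0_1a^-_2 & a^-_1a^+_2+a^0_1a^0_2}.
\label{Lambda}
\end{equation}
Let a bar denote the exchange $\lambda\leftrightarrow\mu$, which fixes $x$, reverses $y$, and does not affect $z_1,z_2$. We say that $X$ is {\em intertwined} if
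\begin{equation}
XR=R\bar X .
\end{equation}
Thus (\ref{RLL}) says that the four entries of (\ref{Lambda}) are intertwined.

\subsection{The unipotent quotient}

Define
\begin{equation}
\fl w=z_1+z_2,\qquad D=\partial_2-\partial_1,\qquad N_j=w\partial_j,\qquad M_j=N_j-2x,\qquad E=wD .
\end{equation}
Note that $E=N_2-N_1=M_2-M_1$, and that $D$ commutes with $w$ and $\partial_j$, hence with all of these operators. In the basis $w^mz_2^p$, $m,p\in\ZZ_+$, we have
\begin{equation}
N_1\,w^mz_2^p=m\,w^mz_2^p,\qquad D\,w^mz_2^p=p\,w^mz_2^{p-1}.
\label{basis}
\end{equation}
So $D$ is surjective, and $E$ raises the eigenvalue of $N_1$ by one. From now on let $x\notin\half\ZZ_+$, which is exactly the condition for $M_1$ to be invertible, and set
\begin{equation}
\theta=EM_1^{-1},\qquad U=1+\theta=M_2M_1^{-1}.
\end{equation}
The operator $\theta$ preserves each ${\cal P}_\alpha$ and is nilpotent on it. Therefore $\log U$ and $U^y=\exp(y\log U)$ are defined, for every $y\in\CC$, by power series in $\theta$ which terminate on each polynomial.

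\section{Exterior $R$-matrix}

{\bf Theorem} (Prosen, Ilievski and Popkov \cite{PIP}){\bf .}
Let $x\in\CC\setminus\half\ZZ_+$, $y\in\CC$ and $f_m(x)=(x-m/2)^{-1}$. Define
\begin{equation}
\bb{H}(x)=\sum_{\alpha=0}^\infty\sum_{k,l=0}^\alpha H^{(\alpha)}_{k,l}(x)\ket{k,\alpha-k}\bra{l,\alpha-l}
\end{equation}
by the matrix elements
\begin{eqnarray}
H^{(\alpha)}_{k,l}(x)=\frac{(-1)^{k-1}}{2}{k\choose l}\sum_{m=l}^{k-1}(-1)^m{k-l-1\choose m-l}f_m(x),\quad k>l,\label{Hoff}\\
H^{(\alpha)}_{k,k}(x)=-\frac12\sum_{m=k}^{\alpha-k-1}f_m(x),\qquad 2k\le\alpha,\label{Hdiag}\\
H^{(\alpha)}_{\alpha-k,\alpha-l}(x)=-H^{(\alpha)}_{k,l}(x).\label{Hodd}
\end{eqnarray}
Then $\bb{R}(x+\half y,x-\half y)=\exp(y\bb{H}(x))$ satisfies the $RLL$ relation (\ref{RLL}).

\medskip
\noindent
{\bf Proof.}
Lemma 1 below shows that $R=U^y$. Lemma 2 shows that $\Lambda^{10}$ and the trace $\Lambda^{00}+\Lambda^{11}$ are intertwined. We deduce the rest from these two facts.

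Sums and products of intertwined operators are intertwined, and so are scalars symmetric in $\lambda,\mu$. The operator $D=a_2^--a_1^-$ is intertwined, because it commutes with $\theta$. So is $Z=a^0_1+a^0_2$, because it equals $2x-\alpha$ on ${\cal P}_\alpha$.

Put $J=a^+_1-a^+_2$. By the last relation in (\ref{sl2}),
\begin{equation}
JD=\Lambda^{00}+\Lambda^{11}-Z(Z+1)+\lambda(\lambda+1)+\mu(\mu+1).
\end{equation}
Hence $JD$ is intertwined, that is, $(JR-R\bar J)D=0$. Since $D$ is surjective, $J$ is intertwined. The first two relations in (\ref{sl2}) give
\begin{equation}
[J,\Lambda^{10}]=\Lambda^{00}-\Lambda^{11},\qquad [J,\Lambda^{00}]=-\Lambda^{01}.
\end{equation}
The first of these, together with the trace, shows that $\Lambda^{00}$ and $\Lambda^{11}$ are intertwined. The second then shows that $\Lambda^{01}$ is intertwined. \hfill$\square$

\subsection{The generator is a logarithm}

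{\bf Lemma 1.} For $x\notin\half\ZZ_+$ we have $H(x)=\log U$.

\medskip
\noindent
{\bf Proof.}
Let $\nabla g(m)=g(m+1)-g(m)$, and define $\phi$ on $\ZZ_+$ by
\begin{equation}
\phi(0)=0,\qquad \nabla\phi(m)=(m-2x)^{-1}=-\half f_m(x).
\end{equation}
The operator $\phi(N_1)$ is defined through (\ref{basis}), and $\phi(N_2)$ is its image under $z_1\leftrightarrow z_2$. We show that both $H(x)$ and $\log U$ equal $\phi(N_2)-\phi(N_1)$.

(i) Expand $z_1^k=(w-z_2)^k$, apply $\phi(N_1)$, and expand each $w^m=(z_1+z_2)^m$. The coefficient of $z_1^lz_2^{\alpha-l}$ in $\phi(N_1)z_1^kz_2^{\alpha-k}$ is zero for $l>k$, while for $l\le k$ it is
\begin{equation}
\sum_{m=l}^k(-1)^{k-m}{k\choose m}{m\choose l}\phi(m)={k\choose l}\nabla^{k-l}\phi(l).
\label{entries}
\end{equation}
The sum in (\ref{Hoff}) is also an iterated difference, namely
\begin{equation}
H^{(\alpha)}_{k,l}(x)=\frac12{k\choose l}\nabla^{k-l-1}f_l(x)=-{k\choose l}\nabla^{k-l}\phi(l),\qquad k>l .
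\end{equation}
The matrix of $\phi(N_2)$ is obtained from that of $\phi(N_1)$ by $(k,l)\to(\alpha-k,\alpha-l)$, so it vanishes for $k>l$. It follows that $\phi(N_2)-\phi(N_1)$ obeys (\ref{Hoff}) and (\ref{Hodd}). Its diagonal entries are $\phi(\alpha-k)-\phi(k)$, which is (\ref{Hdiag}).

(ii) We work on the finite-dimensional space ${\cal P}_\alpha$. Since $E$ raises the eigenvalue of $N_1$ by one,
\begin{equation}
e^{-tE}N_1e^{tE}=N_1+tE,\qquad [\phi(N_1),E]=E\,(\nabla\phi)(N_1)=EM_1^{-1}.
\label{conj}
\end{equation}
Using also $M_1+tE=(1+t\theta)M_1$, we obtain
\begin{equation}
\fl \frac{\rmd}{\rmd t}\,e^{-tE}\phi(N_1)e^{tE}=e^{-tE}EM_1^{-1}e^{tE}=E(M_1+tE)^{-1}=\theta(1+t\theta)^{-1}.
\end{equation}
As $N_1+E=N_2$, integration over $0\le t\le1$ gives $\phi(N_2)-\phi(N_1)=\log(1+\theta)$. \hfill$\square$

\subsection{Two commutators}

{\bf Lemma 2.} For $x\notin\half\ZZ_+$ and $y\in\CC$, the operators $\Lambda^{10}$ and $\Lambda^{00}+\Lambda^{11}$ are intertwined by $R=U^y$.

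\medskip
\noindent
{\bf Proof.}
We start from
\begin{equation}
[M_1,\theta]=\theta,\qquad [M_1\partial_1,\theta]=D .
\label{basic}
\end{equation}
The first identity holds because $\theta$ raises the eigenvalue of $N_1$ by one. For the second, write $\theta=wM_1^{-1}D$ and use $\partial_1w=N_1+1$. This gives $M_1\partial_1\theta=(N_1+1)D$ and $\theta M_1\partial_1=N_1D$.

Whenever $[X,\theta]$ commutes with $\theta$, we have $[X,\theta^d]=d\,[X,\theta]\theta^{d-1}$, and hence the chain rule $[X,U^y]=y[X,\theta]U^{y-1}$. This applies in both cases of (\ref{basic}), so
\begin{equation}
U[M_1,R]=[M_1,R]U=y\theta R,\qquad U[M_1\partial_1,R]=yDR .
\label{chain}
\end{equation}

(i) By (\ref{Lambda}),
\begin{equation}
\Lambda^{10}=\mu\partial_1+\lambda\partial_2-w\partial_1\partial_2=\lambda D-M_2\partial_1=\lambda D-UM_1\partial_1 .
\end{equation}
In particular $\bar\Lambda^{10}=\Lambda^{10}-yD$. Since $D$ and $U$ commute with $R$, (\ref{chain}) gives
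\begin{equation}
[\Lambda^{10},R]=-U[M_1\partial_1,R]=-yRD ,
\end{equation}
which is $\Lambda^{10}R=R\bar\Lambda^{10}$.

(ii) Put $K=(M_1-1)UM_1=(M_1-1)M_2$. Since $(N_1-1)N_2=w^2\partial_1\partial_2$, we have
\begin{equation}
K=w^2\partial_1\partial_2-2xw(\partial_1+\partial_2)+2x(2x+1).
\end{equation}
By (\ref{Lambda}),
\begin{equation}
\fl \Lambda^{00}+\Lambda^{11}=w^2\partial_1\partial_2-2\mu w\partial_1-2\lambda w\partial_2+2\lambda\mu=K-yE+c,
\end{equation}
where the scalar $c=2\lambda\mu-2x(2x+1)$ is symmetric in $\lambda,\mu$. By (\ref{basic}), $(M_1-1)\theta=\theta M_1=E$. The Leibniz rule and (\ref{chain}) therefore give
\begin{equation}
\fl [K,R]=(M_1-1)U[M_1,R]+[M_1,R]UM_1=y(ER+RE).
\end{equation}
This is $(K-yE)R=R(K+yE)$, so the trace is intertwined. \hfill$\square$

\medskip
\noindent
The only operator inverted in this section, apart from unipotent ones, is $M_1$. The proof thus covers every $x\notin\half\ZZ_+$ and every $y\in\CC$, including the values for which $2\lambda$ or $2\mu$ is a non-negative integer.

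\section{Properties of the $R$-matrix}

Expanding $R=(1+\theta)^y$ and using (\ref{basis}) gives the $R$-matrix in closed form,
\begin{equation}
R\,w^mz_2^p=\sum_{d=0}^p{p\choose d}\left(\prod_{j=0}^{d-1}\frac{y-j}{m+j-2x}\right)w^{m+d}z_2^{p-d}.
\label{closed}
\end{equation}
The following properties, listed in Section 4.1 of \cite{PIP} or used in Section 2 there, are now immediate.
\begin{enumerate}
\item {\em Poles.} Each matrix element is a polynomial in $y$ and a rational function of $x$. The denominators in a term of (\ref{closed}) are distinct, so the poles in $x$ are at most simple and lie in $\half\ZZ_+$.
\item {\em Jordan form.} On ${\cal P}_\alpha$ the operator $\theta$ is a single nilpotent Jordan block. For $y\ne0$, $R-1$ is $\theta$ times an invertible polynomial in $\theta$, so $R$ is a single Jordan block with eigenvalue $1$.
\item {\em Vacuum.} The operator $R$ preserves degrees and fixes the constants. Hence $\bra{0,0}\bb{R}=\bra{0,0}$ and $\bb{R}\ket{0,0}=\ket{0,0}$. These are the boundary conditions which, together with (\ref{RLL}), make the Cholesky factors commute.
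\end{enumerate}

\section{Discussion}

\subsection{Relation to the factorized $R$-operator}

The substitution $z_2\to-z_2$ turns $N_1$ and $N_2$ into $(z_1-z_2)\partial_1$ and $(z_2-z_1)\partial_2$. Derkachov \cite{D07} writes the general $\mathfrak{sl}(2)$-invariant $R$-operator as a product of two ratios of Gamma functions of these operators. Formula (\ref{closed}) can be brought to that shape. Suppose in addition that $2\mu\notin\ZZ_+$, and let $g(m)=\Gamma(m-2x+y)/\Gamma(m-2x)$. Iterating the commutator with $E$ as in (\ref{conj}), and taking successive differences of $g$, we find
\begin{equation}
\fl g(N_2)=e^{-E}g(N_1)e^E=\sum_{d\ge0}\frac{E^d}{d!}(\nabla^dg)(N_1),\qquad
\nabla^dg(m)=g(m)\prod_{j=0}^{d-1}\frac{y-j}{m+j-2x}.
\end{equation}
Comparison with (\ref{closed}) gives
\begin{equation}
U^y=\frac{\Gamma(M_2+y)}{\Gamma(M_2)}\,\frac{\Gamma(M_1)}{\Gamma(M_1+y)} .
\end{equation}
The two factors do not commute in general, and the additivity in $y$ of their product is not apparent from this form. They also require the extra restriction on $\mu$, which the power $U^y$ does not.

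Up to a constant, $\phi(N_j)$ is the digamma function of $M_j$. Such operators are known as the left and right hopping parts of the non-compact $XXX$ Hamiltonian with spin $s=-x$ \cite{FGK20,FFG23}. That Hamiltonian is their sum, whereas by Lemma 1 the exterior generator is their difference.

\subsection{Conclusion}

The exterior $R$-matrix is a complex power of one unipotent operator, and its $RLL$ relation reduces to the two commutation rules (\ref{basic}). We have not treated the braid relation or the $XXZ$ deformation, which are discussed in \cite{PIP} but are not part of the theorem. It would be interesting to know whether the deformed $R$-matrix has an equally simple form.

\section*{References}

\begin{thebibliography}{10}

\bibitem{P11}
Prosen T 2011 Exact nonequilibrium steady state of a strongly driven open $XXZ$ chain {\it Phys. Rev. Lett.} {\bf 107} 137201

\bibitem{KPS13}
Karevski D, Popkov V and Sch\"utz G M 2013 Exact matrix product solution for the boundary-driven Lindblad $XXZ$ chain {\it Phys. Rev. Lett.} {\bf 110} 047201

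\bibitem{PIP}
Prosen T, Ilievski E and Popkov V 2013 Exterior integrability: Yang-Baxter form of nonequilibrium steady state density operator {\it New J. Phys.} {\bf 15} 073051 (arXiv:1304.7944)

\bibitem{P15}
Prosen T 2015 Matrix product solutions of boundary driven quantum chains {\it J. Phys. A: Math. Theor.} {\bf 48} 373001 (arXiv:1504.00783)

\bibitem{I14}
Ilievski E 2014 Exact solutions of open integrable quantum spin chains {\it PhD thesis} University of Ljubljana, Section 5.1 (arXiv:1410.1446)

\bibitem{KRS81}
Kulish P P, Reshetikhin N Yu and Sklyanin E K 1981 Yang-Baxter equation and representation theory: I {\it Lett. Math. Phys.} {\bf 5} 393

\bibitem{DKK01}
Derkachov S, Karakhanyan D and Kirschner R 2001 Universal $R$-matrix as integral operator {\it Nucl. Phys. B} {\bf 618} 589 (arXiv:nlin/0102024)

\bibitem{D07}
Derkachov S E 2007 Factorization of the $R$-matrix. I {\it J. Math. Sci.} {\bf 143} 2773 (arXiv:math/0503396)

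\bibitem{FGK20}
Frassek R, Giardin\`a C and Kurchan J 2020 Non-compact quantum spin chains as integrable stochastic particle processes {\it J. Stat. Phys.} {\bf 180} 135 (arXiv:1904.01048)

\bibitem{FFG23}
Franceschini C, Frassek R and Giardin\`a C 2022 Integrable heat conduction model (arXiv:2210.13627)

\end{thebibliography}

\end{document}
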